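\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,tikz}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\numberwithin{table}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\K{\mathbb{K}}
\def\Ga{\Gamma}
\def\si{\sigma}
\def\de{\delta}
\def\rO{\mathrm{O}}
\def\bD{\mathbf{D}}
\def\bi{\mathbf{i}}
\def\Bord{\mathfrak{Bord}_n^{\mathrm{Ell}_\ell}}
\def\Tor{\Ga_\ell/\!\!/\Ga_{\ell+1}}
\def\an#1{\langle #1\rangle}
\def\mat#1{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator\Ker{Ker}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Eig{Eig}
\DeclareMathOperator\Cyl{Cyl}
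\DeclareMathOperator\ind{ind}
\DeclareMathOperator\diag{diag}

\begin{document}

\title[Bordism invariance of orientations by parallel transport]{Bordism invariance of orientations\\ by parallel transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Upmeier's theorem that a bordism of real first order elliptic operators induces an isomorphism of orientation torsors, functorially and continuously in families. The isomorphism is parallel transport along one path of operators, and the composition law holds because a triangle is simply connected. The construction is the same in all eight degrees. It uses neither boundary value problems nor unique continuation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

To count the solutions of an elliptic equation with signs, or to grade them, one must trivialize a covering space built from the linearized operators. Its fiber consists of the orientations of a determinant or Pfaffian line, or of the enumerations of a spectrum. Upmeier~\cite{Up} treats these together as the \emph{orientation torsor} $\rO_\ell(D)$ of an operator $D$ with the symmetries of a real Dirac operator in dimension $\ell$. He proves that $\rO_\ell$ extends to a symmetric monoidal functor on a bordism category of elliptic operators. This result, Theorem~\ref{main} below, underlies the work of Joyce--Upmeier~\cite{JU} on orientations of moduli spaces.

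The proof in \cite{Up}, the only one known to us, goes through boundary value problems. It uses the Fredholm theory of B\"ar--Ballmann~\cite{BB} and unique continuation to study Cauchy data, and it identifies orientations with components of spaces of Lagrangians. A bordism is turned into a null-bordism by duality. The composition law is then obtained by deforming to a transmission condition and comparing signs, separately for determinants, Pfaffians, and spectra.

We instead join the two ends of a bordism by a path of operators. Given a bordism $Y$ from $X_0$ to $X_1$ and $a\in\R$, attach the cylinders $X_0\times(-\infty,a]$ and $X_1\times[a,\infty)$ to $Y$. Let $D$ be the extended operator, let $m$ be the function equal to $t$ on the cylinders and to $a$ on $Y$, and put
\[
 B_a=\begin{pmatrix}-m&D^*\\ D&m\end{pmatrix}.
\]
This path extends continuously to $a=\pm\infty$, where $Y$ has disappeared and only $X_0\times\R$ or $X_1\times\R$ is left. There the kernel is that of the operator on $X_0$ or $X_1$, times a Gaussian. Parallel transport along $[-\infty,\infty]$ is the required isomorphism. Two composable bordisms, placed at heights $a_1\le a_2$, give a triangle of operators whose sides are the paths of the two bordisms and of their composite. This proves the composition law with no sign to compute. The analysis consists of one integration by parts, one compactness argument, and the kernel of the harmonic oscillator.

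Several ingredients are known. The operator $B_a$, its basic estimate, and its oscillator model are those of Braverman's proof \cite{Br} that the index of a boundary vanishes. Ebert~\cite{Eb} uses such operators, for Dirac type families, to map the spectra of manifolds of Galatius--Randal-Williams~\cite{GRW} to $K$-theory, and the idea of letting part of a manifold leave at infinity belongs to that subject. Operators defined only on a closed subspace appear in Hohnhold--Stolz--Teichner~\cite{HST}. For closed $Y$ our path is a form of the suspension map of Atiyah--Singer~\cite{AS}. Fukaya et al.\ \cite{F1,F2} use a mass that changes sign, a `domain wall', in place of boundary conditions to express integer and mod-two APS indices. Finally, we follow \cite{Up} in comparing equivalent bordisms by closing them up. What we add is the compact simplex of operators in Definition~\ref{wall}, an elementary proof of its continuity for arbitrary elliptic symbols, and the deduction of the whole theorem from it.

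\section{Adapted operators, orientations, and bordisms}

We recall the notions from \cite[\S2]{Up} that enter the theorem. We write the eight cylinder operators in a single form and define orientation bundles for a slightly wider class of families. Appendix~\ref{app} matches the conventions with those of \cite{Up}.

\subsection{Adapted operators and their cylinders}

Congruences are modulo $8$. We treat a metric bundle or Hilbert space over $\R$, $\C$, or $\HH$ as a real one with an action of scalars, and all adjoints are real adjoints. The (skew) fields $\K_\ell$, their automorphisms $\kappa_\ell$, and the groups $\Ga_\ell=KO_\ell(\mathrm{pt})$ are as follows.
\[
\begin{array}{c|cccccccc}
\ell\equiv&0&1&2&3&4&5&6&7\\\hline
\K_\ell&\R&\R&\C&\HH&\HH&\HH&\C&\R\\
\kappa_\ell(q)&q&q&\bar q&q&q&iqi^{-1}&\bar q&q\\
\Ga_\ell&\Z&\Z_2&\Z_2&0&\Z&0&0&0
\end{array}
\]

\begin{dfn}
Let $E_0,E_1$ be metric $\K_\ell$-bundles over a Riemannian manifold $X$. A $\K_\ell$-linear first order elliptic operator $D\colon\Ga^\infty(E_0)\to\Ga^\infty(E_1)$ is \emph{$\ell$-adapted} if either $\ell\equiv0,4$, or else $E_1$ is $E_0$ with scalars acting through $\kappa_\ell$ and
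\[
 D^*=-D\quad(\ell\equiv1,2),\qquad D^*=D\quad(\ell\equiv3,5,6,7).
\]
An \emph{isomorphism} of such operators is a pair $(\Phi_0,\Phi_1)$ of $\K_\ell$-linear bundle isometries intertwining them, with $\Phi_0=\Phi_1$ as real maps unless $\ell\equiv0,4$.

For closed $X$, the \emph{index} $\ind_\ell D\in\Ga_\ell$ is $\dim\Ker D-\dim\Ker D^*$ if $\ell\equiv0,4$, is $\dim\Ker D\bmod2$ if $\ell\equiv1,2$, and is zero otherwise. Here dimensions are over $\K_\ell$.
\end{dfn}

From now on write $\K=\K_{\ell+1}$ and $\kappa=\kappa_{\ell+1}$.

\begin{dfn}
The \emph{cylinder} of an $\ell$-adapted operator $D$ is the operator
\[
 \Cyl(D)=\si(\partial_t+A)\colon\Ga^\infty(F_0)\longrightarrow\Ga^\infty(F_1)
\]
on $X\times\R$, with $F$, $\si$, $A$ as in Table~\ref{cyl}. Here $F_0$ is the pullback of the $\K$-bundle $F$, and $F_1$ is $F_0$ with scalars acting through $\kappa$.
\end{dfn}

\begin{table}[htb]
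\renewcommand{\arraystretch}{1.45}
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$\ell\equiv$&$F$&$\si$&$A$\\\hline
$0$&$E_0\oplus E_1$&$\diag(1,-1)$&$\mat{0&D^*\\D&0}$\\
$1$&$E_0\otimes_\R\C$&conjugation&$iD_\C$\\
$2$&$\HH\otimes_\C E_0=E_0\oplus\overline{E_0}$&$\diag(-i,i)$&$\mat{0&iD^*\\-iD&0}$\\
$3,7$&$E_0$&$1$&$D$\\
$4$&$E_0\oplus E_1^\diamond$&$\diag(i,-i)$&$\mat{0&-iD^*\\iD&0}$\\
$5$&$E_0$&$j$&$D$\\
$6$&$E_0$&$i$&$-iD$\\\hline
\end{tabular}
\medskip
\caption{The cylinders of \cite[Def.~2.5]{Up}, with the coefficient of $\partial_t$ factored out. In $E_1^\diamond$ the sign of $j$ is reversed.}
\label{cyl}
\end{table}

In every row, $\si$ is an isometry and $A$ is elliptic, formally self-adjoint, and $\K$-linear. Put $\eta=1$ for $\ell\equiv0,1$ and $\eta=-1$ for $\ell\equiv2,4,5,6$. In these six cases
\begin{equation}
\label{rel}
 \si^2=\eta,\qquad \si q=\kappa(q)\si\quad(q\in\K),
\end{equation}
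and $\si A=-A\si$, while the adjointness condition on an $(\ell+1)$-adapted operator $P$ reads $P^*=-\eta P$. Thus $\Cyl(D)$ is always $(\ell+1)$-adapted.

\subsection{Orientation bundles}

Let $\Tor$ be the groupoid of $\Ga_{\ell+1}$-torsors with a degree in $\Ga_\ell$, and degree-preserving isomorphisms. It is symmetric monoidal under the tensor product of torsors, which adds degrees. For $\ell\equiv0,1$, the exchange of factors of degrees $g,g'$ carries the Koszul sign $(-1)^{gg'}$.

\begin{dfn}
An \emph{$\ell$-space} is a Hilbert space $H$ over $\K$ which, unless $\ell\equiv3,7$, carries a real isometry $\si$ satisfying \eqref{rel}. An \emph{$\ell$-operator} in $H$ is a $\K$-linear self-adjoint operator $A$ with compact resolvent on some closed $\ell$-subspace $H_A\subset H$. It must anticommute with $\si$ unless $\ell\equiv3,7$.

Complexify the underlying real space of $H$, with imaginary unit $\bi$, and let $G(A)$ be $(A+\bi)^{-1}$ on $H_A$ and zero on $H_A^\perp$. A family of $\ell$-operators $A(s)$, $s\in T$, is \emph{continuous} if $G(A(s))$ is norm continuous. The subspace $H_{A(s)}$ may vary with $s$.
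\end{dfn}

A finite-dimensional $\ell$-space $V$ has a graded torsor $o(V)\in\Tor$, and an invertible $\ell$-operator $A$ defined on all of $V$ determines an element $e(A)\in o(V)$. These are listed in Table~\ref{tors}, where $V^\pm=\Ker(\si\mp1)$ for $\ell\equiv0,1$ and $V^\pm=\Ker(\si\mp i)$ for $\ell\equiv4$. If such an $A$ exists, then $o(V)$ has degree zero. Indeed, for $\ell\equiv0,4$ the operator $A$ exchanges $V^+$ and $V^-$, and for $\ell\equiv1,2$ the map $\si$ exchanges the positive and negative eigenspaces of $A$.

\begin{table}[htb]
\renewcommand{\arraystretch}{1.3}
\centering\small
\begin{tabular}{|c|c|c|c|}
\hline
$\ell\equiv$&degree&torsor $o(V)$&$e(A)$\\\hline
$0$&$\dim_\R V^+-\dim_\R V^-$&$O(\det V^+\otimes(\det V^-)^*)$&$\det(A\colon V^+\to V^-)$\\
$1$&$\dim_\C V\bmod2$&$O(\det_\R V^+)$&$\omega(-iA/|A|)$\\
$2$&$\dim_\HH V\bmod2$&point&point\\
$3,7$&$0$&$\Z$&$\dim_\K\Eig_{(-\infty,0)}(A)$\\
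$4$&$\dim_\HH V^+-\dim_\HH V^-$&point&point\\
$5,6$&$0$&point&point\\\hline
\end{tabular}
\medskip
\caption{$O(L)$ is the set of orientations of a real line $L$, and $\omega(J)$ is the orientation of $V^+$ given by a complex structure $J$.}
\label{tors}
\end{table}

We have $o(0)=\Ga_{\ell+1}$. The usual isomorphisms $o(V)\otimes o(V')\cong o(V\oplus V')$, recalled in Appendix~\ref{app}, make $o$ a symmetric monoidal functor and take $e(A)\otimes e(A')$ to $e(A\oplus A')$.

Let $A(s)$ be a continuous family. By the Stone--Weierstrass theorem, $f(A(s))$, extended by zero, is norm continuous for all $f\in C_0(\R)$. Hence for $\de>0$ the set $T_\de=\{s\mid\pm\de\notin\Spec A(s)\}$ is open. Over it, the spaces $V_\de(s)=\Eig_{[-\de,\de]}A(s)$ form a bundle of finite-dimensional $\ell$-spaces on which $A(s)$ acts continuously.

\begin{dfn}
\label{orient}
The \emph{orientation torsor} of an $\ell$-operator is $\rO_\ell(A)=o(\Ker A)$. For a continuous family these torsors form the \emph{orientation bundle}, with the following charts over the sets $T_\de$:
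\begin{equation}
\label{chart}
 o(\Ker A(s))\longrightarrow o(V_\de(s)),\qquad x\longmapsto x\otimes e\bigl(A(s)|_{V_\de(s)\ominus\Ker A(s)}\bigr).
\end{equation}
For $\de<\varepsilon$ the charts differ by the continuous section $e(A|_{V_\varepsilon\ominus V_\de})$. So this is a principal $\Ga_{\ell+1}$-bundle over $T$, in particular a covering space, and its degree is locally constant.

If $D$ is $\ell$-adapted on a closed manifold, then the operator $A$ of Table~\ref{cyl} is an $\ell$-operator on $L^2(F)$, and $\rO_\ell(D)=\rO_\ell(A)$. Its degree is $\ind_\ell D$.
\end{dfn}

\begin{prop}
\label{formal}
Let $A(s)$ and $A'(s)$ be continuous families in $H$ and $H'$.
\begin{enumerate}
\item[(a)] The isomorphisms $\rO_\ell(A(s))\otimes\rO_\ell(A'(s))\to\rO_\ell(A(s)\oplus A'(s))$ are continuous.
\item[(b)] Let $\phi\colon H\to H'$ be an isometric embedding of $\ell$-spaces with $\phi A(s)\subset A'(s)\phi$ and $\phi(\Ker A(s))=\Ker A'(s)$. Then $\phi_*\colon\rO_\ell(A(s))\to\rO_\ell(A'(s))$ is a continuous isomorphism.
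\end{enumerate}
\end{prop}

\begin{proof}
In the charts, (a) is the map $o(V_\de)\otimes o(V'_\de)\to o(V_\de\oplus V'_\de)$, since the elements $e$ are multiplicative and of degree zero. For (b), fix $s_0$ and choose $\de$ with $V'_\de(s_0)=\Ker A'(s_0)$. Near $s_0$ the bundles $\phi V_\de\subset V'_\de$ have equal rank, so $\phi$ identifies the charts.
\end{proof}

\subsection{Bordisms and families}
\label{bord}

\begin{dfn}
Let $D_{X_0}$, $D_{X_1}$ be $\ell$-adapted on closed $n$-manifolds. An \emph{elliptic operator bordism} from $(X_0,D_{X_0})$ to $(X_1,D_{X_1})$ is a compact $(n+1)$-manifold $Y$ with boundary $X_0\amalg X_1$, with product collars $X_0\times[0,\varepsilon)$ and $X_1\times(1-\varepsilon,1]$, and with an $(\ell+1)$-adapted operator $D_Y$. Isomorphisms of $D_Y$ with $\Cyl(D_{X_0})$ and $\Cyl(D_{X_1})$ over the collars are part of the data.

Two such bordisms $Y,Y'$ are \emph{equivalent} if $Y$, $Y'$, $X_0\times[0,1]$, $X_1\times[0,1]$ are the faces of a compact manifold with corners $Z$, carrying an $(\ell+2)$-adapted operator $D_Z$ identified over collars of these faces with $\Cyl(D_Y)$, $\Cyl(D_{Y'})$, $\Cyl^2(D_{X_0})$, $\Cyl^2(D_{X_1})$. The collars and identifications must agree near the corners.

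The equivalence classes are the morphisms of a symmetric monoidal category $\Bord$, under gluing and disjoint union. Its identities and symmetries are cylinders $X\times[0,1]$, with one end relabelled in the case of a symmetry.
\end{dfn}

In a \emph{$T$-family} of operators or bordisms, the manifolds and collars are fixed and the other data depend continuously on $s\in T$ in the $C^\infty$ topology. Locally in $T$, we may assume that only the coefficients of the operators vary. To arrange this, identify the bundles over the $X_r$ with fixed ones. This gives identifications over the collars. After shrinking the collars, they extend to $\K$-linear isometries over $Y$ by a partition of unity and polar decomposition. A change of volume density is absorbed by multiplying sections by the square root of the ratio of densities.

On a closed manifold, $A(s)+\bi\colon H^1\to L^2$ is then a norm continuous family of isomorphisms. So $A(s)$ is a continuous family and Definition~\ref{orient} applies.

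\section{Main result}

\begin{thm}[{Upmeier \cite[Thm.~3.1]{Up}}]
\label{main}
An elliptic operator bordism $(Y,D_Y)$ between $\ell$-adapted operators $D_{X_0}$, $D_{X_1}$ on closed $n$-manifolds determines an isomorphism of graded torsors
\[
 \rO_\ell[D_Y]\colon\rO_\ell(D_{X_0})\longrightarrow\rO_\ell(D_{X_1}),
\]
and equivalent bordisms determine the same one. In particular,
\begin{equation}
\label{index}
 \ind_\ell D_{X_0}=\ind_\ell D_{X_1}.
\end{equation}
These isomorphisms have the following properties.
\begin{enumerate}
\item[(a)] \textup{(Empty boundary)} If $Y$ is closed, then the automorphism $\rO_\ell[D_Y]$ of $\Ga_{\ell+1}$ is translation by $\ind_{\ell+1}D_Y$.
\item[(b)] \textup{(Functoriality and disjoint unions)} They respect gluing and disjoint union, and define a symmetric monoidal functor $\rO_\ell\colon\Bord\to\Tor$.
\item[(c)] \textup{(Continuity)} For a family of bordisms over a topological space $T$, the maps $\rO_\ell[D_Y(s)]$ form a continuous isomorphism of orientation bundles.
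\end{enumerate}
\end{thm}

In \cite{Up} this is deduced from a trivialization of the orientation bundle of a boundary, defined by indices of boundary value problems. We construct $\rO_\ell[D_Y]$ directly, without auxiliary choices, and obtain a trivialization as the case $X_1=\emptyset$. We neither use nor reprove the description by boundary value problems.

\section{Domain walls and parallel transport}

\subsection{Background on elliptic operators}

We use two standard facts, see Lawson--Michelsohn \cite[Ch.~III, \S\S2--5]{LM}. The first is interior regularity. If $P$ is a first order elliptic operator on a manifold $U$ and $u,Pu\in L^2(U)$, then $u\in H^1_{\rm loc}$ and
\[
 \|u\|_{H^1(K)}\le C_K\bigl(\|Pu\|_{L^2(U)}+\|u\|_{L^2(U)}\bigr)
\]
for compact $K\subset U$. One constant serves for all operators with coefficients $C^\infty$-close to those of $P$. The second is Rellich's lemma: a bounded sequence in $H^1_{\rm loc}$ has a subsequence converging in $L^2_{\rm loc}$.

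\subsection{A simplex of domain wall operators}

Let $Y_1,\dots,Y_k$ be elliptic operator bordisms, with $Y_r$ going from $X_{r-1}$ to $X_r$. Only $k=1,2$ will be needed. Consider the compact simplex
\[
 \Delta_k=\{a\in[-\infty,\infty]^k\mid a_1\le\dots\le a_k\},
\]
and put $a_0=-\infty$, $a_{k+1}=\infty$, and $I_r(a)=[a_r,a_{r+1}]\cap\R$.

\begin{dfn}
\label{wall}
For $a\in\Delta_k$, use the collars to glue the \emph{pieces}
\[
 W_a=(X_0\times I_0(a))\cup Y_1\cup(X_1\times I_1(a))\cup\dots\cup Y_k\cup(X_k\times I_k(a)),
\]
omitting $Y_r$ if $a_r=\pm\infty$. This is a manifold without boundary. The operators $D_{Y_r}$ and $\Cyl(D_{X_r})$ glue to an $(\ell+1)$-adapted operator $D_a\colon\Ga^\infty(F_0)\to\Ga^\infty(F_1)$ on $W_a$. Let $m_a\colon W_a\to\R$ be the proper Lipschitz function equal to $t$ on the cylinders and to $a_r$ on $Y_r$. The \emph{domain wall operator} on $F_0\oplus F_1$ is
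\[
 B_a=\bD_a+m_a\gamma,\qquad
 \bD_a=\begin{pmatrix}0&D_a^*\\D_a&0\end{pmatrix},\qquad
 \gamma=\begin{pmatrix}-1&0\\0&1\end{pmatrix}.
\]
Its domain consists of all $u\in L^2(W_a)$ for which the distribution $B_au$ is in $L^2(W_a)$.
\end{dfn}

Restriction to the pieces and extension by zero embed every $L^2(W_a)$ in the fixed space of sections of $F_0\oplus F_1$
\[
 H=\bigoplus_{r=0}^kL^2(X_r\times\R)\oplus\bigoplus_{r=1}^kL^2(Y_r).
\]
This is a Hilbert space over $\K$, and $B_a$ is $\K$-linear. If $\ell\not\equiv3,7$, then $F_1$ is $F_0$ with scalars acting through $\kappa$, so
\[
 \si_H(u_0,u_1)=(u_1,\eta u_0)
\]
satisfies \eqref{rel}. The map $\si_H$ anticommutes with $\gamma$, and it anticommutes with $\bD_a$ because $D_a^*=-\eta D_a$. Thus $H$ is an $\ell$-space and $B_a$ has the symmetries of an $\ell$-operator.

\begin{prop}
\label{sa}
The operator $B_a$ is self-adjoint, with core $C_c^\infty(W_a)$. On its domain,
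\begin{equation}
\label{est}
 \|\bD_au\|^2+\|m_au\|^2\le\|B_au\|^2+\|u\|^2.
\end{equation}
\end{prop}

\begin{proof}
We drop the subscript $a$. The commutator $[D,m]$ is $\si$ on the cylinders and zero on the $Y_r$, so it has norm at most one. Choose $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$. Then $\chi_R=\chi(m/R)$ is Lipschitz with compact support, and $\|[B,\chi_R]\|=O(1/R)$. So every $u$ in the domain is the limit of $\chi_Ru$ in the graph norm. By interior regularity $\chi_Ru\in H^1$, so it can in turn be approximated by sections in $C_c^\infty$. Hence the maximal and minimal domains agree, and $B$ is self-adjoint. For $u=(u_0,u_1)\in C_c^\infty$, integration by parts gives
\[
 \|Bu\|^2=\|\bD u\|^2+\|mu\|^2-2\an{[D,m]u_0,u_1}.
\]
This proves \eqref{est} on the core, and so on the whole domain.
\end{proof}

\begin{prop}
\label{cont}
The $B_a$ form a continuous family of $\ell$-operators in $H$ over $\Delta_k$. If the coefficients of the bordisms depend continuously on $s\in T$, then the family is continuous over $\Delta_k\times T$.
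\end{prop}

\begin{proof}
The dependence on $s$ is only through the coefficients, which lie in a metrizable space. It therefore suffices to consider a sequence $a^\nu\to a$ with smoothly converging coefficients. Write $W_\nu$, $B_\nu$, $G_\nu=G(B_\nu)$ for the terms of the sequence, and $W$, $B$, $G$ at the limiting parameter. We claim:
\begin{itemize}
\item[$(*)$] If $v_\nu\to v$ weakly, then a subsequence of $u_\nu=G_\nu v_\nu$ tends to $Gv$ in norm.
\end{itemize}
For a constant sequence of operators, $(*)$ shows that $G$ is compact. If $\|G_\nu-G\|$ did not tend to zero, then along a subsequence there would be weakly convergent unit vectors $v_\nu$ with $\|G_\nu v_\nu-Gv_\nu\|\ge c>0$. This contradicts $(*)$, since $Gv_\nu\to Gv$. So it remains to prove the claim.

\smallskip\noindent
\emph{A subsequence converges.} The sequences $u_\nu$ and $B_\nu u_\nu$ are bounded in $L^2$. By \eqref{est}, so are $\bD_\nu u_\nu$ and $m_\nu u_\nu$.

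Fix $\varepsilon>0$ smaller than the widths of all collars, and consider one piece of $W_\nu$, either $Y_r$ or $X_r\times I_r(a^\nu)$. Attaching cylinders of length $\varepsilon$ to it gives a neighborhood of it in $W_\nu$. This neighborhood also lies in a manifold independent of $\nu$, namely $Y_r$ with infinite cylindrical ends, or $X_r\times\R$. Multiply $u_\nu$ by the function that is $1$ on the piece and falls linearly to $0$ along the attached cylinders. We obtain a section $w_\nu$ over the fixed manifold, and we put $w_\nu=0$ if the piece is absent. Both $w_\nu$ and $\bD_\nu w_\nu$ are bounded in $L^2$. By the elliptic estimate and Rellich's lemma, a subsequence of $w_\nu$ converges in $L^2_{\rm loc}$.

The corresponding component of $u_\nu$ in $H$ is $w_\nu|_{Y_r}$, or $w_\nu$ times the indicator function of $I_r(a^\nu)$. These indicator functions converge almost everywhere, so the component converges in $L^2_{\rm loc}$ too. The norm of $u_\nu$ over $\{|t|\ge R\}$ is at most $\|m_\nu u_\nu\|/R$, which is uniformly small for large $R$. Hence a subsequence of $u_\nu$ converges in norm to some $u$. On $X_r\times\R$ this limit vanishes outside $X_r\times I_r(a)$. It also vanishes on $Y_r$ if $a_r=\pm\infty$, because $m_\nu u_\nu$ is bounded. Thus $u\in L^2(W)$.

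\smallskip\noindent
\emph{The limit is $Gv$.} Let $\psi\in C_c^\infty(W)$. For large $\nu$ define $\psi_\nu$ on $W_\nu$ as follows. It is zero on the pieces absent from $W$, and it equals $\psi$ on the remaining $Y_r$. On the remaining cylinders it is the pullback of $\psi$ along an affine map $I_r(a^\nu)\to I_r(a)$. If $I_r(a)$ is compact, this map matches the endpoints, so it is constant when $I_r(a)$ is a point. If $I_r(a)$ is a half-line, it is the translation matching the finite endpoint. If $I_r(a)=\R$, it is the inclusion.

For large $\nu$ the section $\psi_\nu$ is Lipschitz with compact support, so it lies in the domain of $B_\nu$. Viewed in $H$, the sections $\psi_\nu$ and $B_\nu\psi_\nu$ are uniformly bounded pointwise, are supported in a fixed compact set, and converge almost everywhere to $\psi$ and $B\psi$. They therefore converge in norm, and
\[
 \an{u,(B-\bi)\psi}=\lim\an{u_\nu,(B_\nu-\bi)\psi_\nu}=\lim\an{v_\nu,\psi_\nu}=\an{v,\psi}.
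\]
So $(B+\bi)u=v|_W$ as distributions. Hence $u$ is in the domain of $B$ and $u=Gv$.
\end{proof}

The vertices of $\Delta_k$ are the points $a$ with $a_r=-\infty$ and $a_{r+1}=\infty$ for some $r$. There $W_a=X_r\times\R$ and $m_a=t$.

\begin{prop}
\label{osc}
Let $B$ be the domain wall operator on $X\times\R$ with $m=t$, where $\Cyl(D_X)=\si(\partial_t+A)$. The map
\[
 \phi(u)=(4\pi)^{-1/4}e^{-t^2/2}(u,\si u)
\]
induces an isomorphism $\phi_*\colon\rO_\ell(D_X)\to\rO_\ell(B)$, continuous in families.
\end{prop}

\begin{proof}
The map $\phi$ is a $\K$-linear isometric embedding, and $\si_H\phi=\phi\si$ for $\ell\not\equiv3,7$ by \eqref{rel}. Write sections of $F_0\oplus F_1$ as $(p+q,\si(p-q))/\sqrt2$, and put $b=\partial_t+t$. In the coordinates $(p,q)$,
\[
 B=\begin{pmatrix}A&-b^*\\-b&-A\end{pmatrix},\qquad \phi(u)=(\pi^{-1/4}e^{-t^2/2}u,\,0).
\]
Hence $\phi A\subset B\phi$. Since $A$ commutes with $b$, on the core $C_c^\infty$ we have
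\[
 \|B(p,q)\|^2=\|Ap\|^2+\|bp\|^2+\|Aq\|^2+\|b^*q\|^2.
\]
By approximation, every $(p,q)\in\Ker B$ satisfies $Ap=bp=b^*q=0$. Then $e^{-t^2/2}q$ is independent of $t$, so $q=0$ as $q\in L^2$. Likewise $p=e^{-t^2/2}u$ with $Au=0$. Thus $\Ker B=\phi(\Ker A)$, and Proposition~\ref{formal}(b) applies.
\end{proof}

\subsection{Proof of the main theorem}

We work with actual bordisms until the last two steps, where we pass to equivalence classes.

\subsubsection*{Construction, and proof of \eqref{index} and \textup{(c)}}

Take $k=1$. By Proposition~\ref{cont} the torsors $\rO_\ell(B_a)$ form a principal $\Ga_{\ell+1}$-bundle of constant degree over $\Delta_1=[-\infty,\infty]$. We have $W_{+\infty}=X_0\times\R$ and $W_{-\infty}=X_1\times\R$.

\begin{dfn}
Let $\rO_\ell[D_Y]$ be the composite
\[
 \rO_\ell(D_{X_0})\xrightarrow{\ \phi_*\ }\rO_\ell(B_{+\infty})\xrightarrow{\text{parallel transport}}\rO_\ell(B_{-\infty})\xrightarrow{\ \phi_*^{-1}\ }\rO_\ell(D_{X_1}).
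\]
\end{dfn}

All three maps preserve degrees, which proves \eqref{index} for all $\ell$ and $n$. Assertion (c) is local in $T$, so by \S\ref{bord} we may assume that only the coefficients vary. The outer maps are then continuous by Proposition~\ref{osc}. The middle one is continuous by homotopy lifting in the covering space over $\Delta_1\times T$.

\subsubsection*{Gluing}

Take $k=2$, see Figure~\ref{tri}. By Definition~\ref{wall}, the family $B_a$ restricts to the path of $Y_1$ on the side $a_2=\infty$, to the path of $Y_2$ on the side $a_1=-\infty$, and to the path of the glued bordism $Y_2\circ Y_1$ on the side $a_1=a_2$. As $\Delta_2$ is simply connected,
\begin{equation}
\label{glue}
 \rO_\ell[D_{Y_2\circ Y_1}]=\rO_\ell[D_{Y_2}]\circ\rO_\ell[D_{Y_1}].
\end{equation}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=2]
\fill[gray!20] (0,0)--(0,1)--(1,1)--cycle;
\draw[thick,-stealth] (1,1) -- node[above]{$Y_1$} (0,1);
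\draw[thick,-stealth] (0,1) -- node[left]{$Y_2$} (0,0);
\draw[thick,-stealth] (1,1) -- node[below right]{$Y_2\circ Y_1$} (0,0);
\node[right] at (1,1) {$X_0\times\R$};
\node[left] at (0,1) {$X_1\times\R$};
\node[left] at (0,0) {$X_2\times\R$};
\end{tikzpicture}
\caption{The triangle $\Delta_2$, with $a_1$ horizontal and $a_2$ vertical}
\label{tri}
\end{figure}

\subsubsection*{Disjoint unions}

For $Y\amalg Y'$, the operators $B_a$ and the maps $\phi$ are direct sums. By Proposition~\ref{formal}(a), the direct sum isomorphisms commute with parallel transport. Under these isomorphisms, therefore,
\begin{equation}
\label{union}
 \rO_\ell[D_{Y\amalg Y'}]=\rO_\ell[D_Y]\otimes\rO_\ell[D_{Y'}].
\end{equation}

For $\ell\equiv2,4,5,6$ the group $\Ga_{\ell+1}$ is trivial and the proof is complete. From now on let $\ell\equiv0,1,3,7$.

\subsubsection*{Proof of \textup{(a)}}

Let $Y$ be closed. Then $W_{\pm\infty}=\emptyset$, and for finite $a$ we have $B_a=\bD+a\gamma$ and $B_a^2=\bD^2+a^2$. So $\Ker B_a=0$ for $a\ne0$, and there $0\in o(0)=\Ga_{\ell+1}$ is a continuous section of the orientation bundle.

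For small $\de$ and $|a|<\de$, the space $V_\de(a)$ is the fixed space $K=\Ker D_Y\oplus\Ker D_Y^*$, on which $B_a=a\gamma$. In the chart \eqref{chart}, our section is $e(\gamma|_K)$ for $a>0$ and $e(-\gamma|_K)$ for $a<0$. Hence $\rO_\ell[D_Y]$ is translation by
\[
 e(\gamma|_K)-e(-\gamma|_K)\in\Ga_{\ell+1}.
\]
We read this off from Table~\ref{tors}. For $\ell\equiv3,7$ it is $\dim_\K\Ker D_Y-\dim_\K\Ker D_Y^*$. For $\ell\equiv0,1$, the space $K^+$ is the diagonal copy of $\Ker D_Y$. Put $d=\dim_\K\Ker D_Y$. Negating an isomorphism of real $d$-dimensional spaces multiplies its determinant by $(-1)^d$, and negating a complex structure on $\R^{2d}$ multiplies its orientation by $(-1)^d$. In all cases the difference is $\ind_{\ell+1}D_Y$.

\subsubsection*{Equivalent bordisms}

We first show that bordisms can be closed up. Let $\rho(x,t)=(x,-t)$. In the present cases $\si=\si^*=\si^{-1}$, so
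\[
 \rho^*\Cyl(D)=-\si(\partial_t-A),\qquad \rho^*\bigl(\Cyl(D)^*\bigr)=(\partial_t+A)\si.
\]
The first operator is isomorphic to a cylinder $\Cyl(D^\vee)$. For $\ell\equiv0$, take $D^\vee=-D^*$ and exchange the summands of $F$. For $\ell\equiv1$, take $D^\vee=-D$ and multiply by $i$ on $F$. For $\ell\equiv3,7$, take $D^\vee=-D$ and $(\Phi_0,\Phi_1)=(1,-1)$. Writing $X_0^\vee=(X_0,D_{X_0}^\vee)$, we can thus read $X_0\times[0,1]$ as a bordism $U\colon\emptyset\to X_0\amalg X_0^\vee$, and also as a bordism $U'\colon X_0\amalg X_0^\vee\to\emptyset$.

The second operator is isomorphic to $\Cyl(D)$ by $(\Phi_0,\Phi_1)=(\si,\si)$. So $(Y,D_Y^*)$, with its collars reversed, is a bordism $\overline Y\colon X_1\to X_0$.

Now let $Z$ be an equivalence between $Y$ and $Y'$, and let $C=X_0^\vee\times[0,1]$. Form the closed manifolds
\[
 N=U'\circ\bigl((\overline Y\circ Y)\amalg C\bigr)\circ U,\qquad
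 N'=U'\circ\bigl((\overline Y\circ Y')\amalg C\bigr)\circ U.
\]
Then $N=Y\cup Q$ and $N'=Y'\cup Q$ with the same $(Q,D_Q)$. Glue $Z$ to $Q\times[0,1]$ along $(X_0\amalg X_1)\times[0,1]$. Near the seam, both $D_Z$ and $\Cyl(D_Q)$ are identified with $\Cyl^2(D_{X_r})$, so we obtain an $(\ell+2)$-adapted bordism from $N$ to $N'$.

By \eqref{index} for $\ell+1$, we have $\ind_{\ell+1}D_N=\ind_{\ell+1}D_{N'}$. By (a) this gives $\rO_\ell[D_N]=\rO_\ell[D_{N'}]$. Expand both sides by \eqref{glue} and \eqref{union}, and cancel the isomorphisms induced by $U$, $U'$, $C$, and $\overline Y$. This leaves $\rO_\ell[D_Y]=\rO_\ell[D_{Y'}]$.

\subsubsection*{Proof of \textup{(b)}}

Equations \eqref{glue} and \eqref{union} now hold for the morphisms of $\Bord$. An identity morphism is idempotent, so its image is an invertible idempotent, that is, an identity. Hence $\rO_\ell$ is a functor.

If an end of a bordism is relabelled by an isomorphism of manifolds with operators, then by construction $\rO_\ell[D_Y]$ is composed with the map induced on $o(\Ker A)$. The symmetry of $X\amalg X'$ therefore goes to the map induced by exchanging the summands of $\Ker A\oplus\Ker A'$. This is the symmetry of $\Tor$, because $o$ is symmetric monoidal. The same reasoning applies to the associativity and unit isomorphisms. This completes the proof of Theorem~\ref{main}.\hfill\qedsymbol

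\appendix

\section{Comparison of conventions}
\label{app}

\subsection{Direct sums}

The isomorphism $o(V)\otimes o(V')\to o(V\oplus V')$ is addition for $\ell\equiv3,7$ and the exterior product for $\ell\equiv1$. For $\ell\equiv0$, let $\omega_\pm$, $\omega'_\pm$ be volume forms of $V^\pm$, $V'^\pm$, let $\omega^*$ denote the element dual to $\omega$, and let $g'$ be the degree of $o(V')$. The isomorphism is
\[
 (\omega_+\otimes\omega_-^*)\otimes(\omega'_+\otimes\omega_-'^{\,*})\longmapsto(-1)^{g'\dim V^-}(\omega_+\wedge\omega'_+)\otimes(\omega_-\wedge\omega'_-)^*,
\]
and $e(A)$ is represented by $\omega_+\otimes(A\omega_+)^*$. These are the Koszul rules for graded lines, as in \cite[\S A.1]{Up}.

\subsection{Determinants, Pfaffians, and spectra}

Let $A$ come from an $\ell$-adapted operator $D$ by Table~\ref{cyl}. For $\ell\equiv0$ we have $V_\de^+=\Eig_{[0,\de^2]}(D^*D)$ and $V_\de^-=\Eig_{[0,\de^2]}(DD^*)$, and $A$ restricts to $D$ on $V_\de^+$. For $\ell\equiv1$ we have $V_\de^+=\Eig_{[0,\de^2]}(D^*D)$, and $-iA/|A|=D/|D|$ on the complement of the kernel. So the charts \eqref{chart} are the maps induced on orientations by the charts that define the determinant and Pfaffian line bundles in \cite[\S\S A.2--A.3]{Up}.

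For $\ell\equiv3,7$, identify $p\in o(V_\de)=\Z$ with the enumeration $\dots\le\lambda_0\le\lambda_1\le\cdots$ of the spectrum in which $\lambda_{-p}$ is the last eigenvalue below $-\de$. This is the class of $(-p,-\de)$ in \cite[Def.~A.5]{Up}. The identification is compatible with changes of $\de$, so our orientation bundle is the spectral covering. The group $\Z$ shifts labels by $(r\cdot\lambda)_k=\lambda_{k+r}$. With this direction, the monodromy of a loop is its spectral flow, as Theorem~\ref{main}(a) requires for mapping tori. The opposite direction would change the sign of the index in (a) and nothing else.

\end{document}
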